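\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\ad}{ad}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Ns}{\mathcal N_{\rm sph}}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Ev}{\mathcal E}
\newcommand{\Od}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SL}{{\rm SL}}
\newcommand{\example}{{\bf Example: }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\parindent0pt
\title{\bf $B$-orbits of spherical nilpotent elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Borel subgroup $B$ of a complex simple group acts on a nilpotent orbit with finitely many orbits exactly when the orbit has height at most $3$. We classify the $B$-orbits and determine their closure order in this whole range, for every simple Lie algebra. This extends the theorem of M. Boos and M. Reineke on $2$-nilpotent matrices and its known generalization to height $2$. For orthogonal Lie algebras, the order is given by explicit Bruhat inequalities between sets read off from a link pattern. For exceptional Lie algebras, it is given by Bruhat inequalities between weights, supplemented by a finite recursion on sets of roots.
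\end{abstract}

\section{Introduction}

Restricting the adjoint action of a simple group $G$ to a Borel subgroup $B$ breaks most nilpotent orbits into infinitely many pieces. By a theorem of D. Panyushev \cite{Pa1}, the exceptions are the orbits in the spherical locus
$$\Ns=\{x\in\g\mid(\ad x)^4=0\}.$$
This is therefore the largest union of nilpotent orbits on which one can ask for a finite list of $B$-orbits and for their closure relations.\\[1ex]
For $\g=\mathfrak{sl}_n$, the spherical locus consists of the $2$-nilpotent matrices. Generalizing work of A. Melnikov \cite{Me}, M. Boos and M. Reineke \cite{BR} classified its $B$-orbits by oriented link patterns and described their closures; see also B. Rothbach \cite{Ro}. Further elements of height $2$, that is, with $(\ad x)^3=0$, were treated in \cite{BP,BCE,CFG}. The most general result known to us is due to J. Gandini, P. M\"oseneder Frajria and P. Papi \cite{GMP}. In every type, the orbits of height $2$ are represented by sums $e_S$ of root vectors over strongly orthogonal sets $S$, and they are ordered like certain involutions in the affine Weyl group. These authors suggest that their criterion might persist in height $3$, and they point out that the orbits $Be_S$ no longer exhaust $\Ns$. Height $3$ occurs in all types except $A$ and $C$.\\[1ex]
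Our aim is to treat all of $\Ns$. In section \ref{class}, we classify the orbits uniformly by pairs consisting of a strongly orthogonal set and an upper set in a poset of roots (Theorem \ref{classification}). We also compute the action of the minimal parabolic subgroups on these pairs.\\[1ex]
The closure order is determined in section \ref{close}. For $\so_m$, Theorem \ref{orth} gives a closed combinatorial criterion. Theorems \ref{typeE} and \ref{typeFG} settle the exceptional types. Their answer is a closed formula in $E_6$, and in $E_7$ and $E_8$ outside the orbit $4A_1$. In the remaining cases it involves an explicit finite recursion, and we do not have a closed formula. Together with the known types $A$ and $C$, this describes the order for every simple Lie algebra. The criterion of \cite{GMP} turns out to fail in height $3$, even among the orbits $Be_S$ in $\so_8$.\\[1ex]
Induction along minimal parabolic subgroups goes back to R. Richardson and T. Springer \cite{RS} and is also the tool of \cite{GMP}. We use it to reduce the smaller of two given orbits to an open one, where invariant theory applies. Our parameters resemble those for two flags and a line \cite{Ma,CE}. Passing from $\so_m$ to $\so_{m+1}$ is a familiar idea from the theory of shared orbits \cite{BK}.

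\section{The basic setup}

We work over ${\bf C}$. Let $T\subset B$ be a maximal torus, $\Phi$ the root system and $W$ the Weyl group. We write $\eta>0$ if $\eta$ is a root of $B$, and $U_\eta$ for a root subgroup. Long roots have square length $2$, coroots are viewed as weights accordingly, and the numbering is Bourbaki's. For $\Sigma\subset\Phi$, let $e_\Sigma=\sum_{\gamma\in\Sigma}e_\gamma$ be the sum of the root vectors and $\g_\Sigma$ their span. For two $B$-orbits, $Y'\leq Y$ means $Y'\subset\overline Y$.

\subsection{Results of D. Panyushev}

If $S\subset\Phi$ is strongly orthogonal, then $e_S$ and $h_S=\sum_{\beta\in S}\beta^\vee$ belong to an $\mathfrak{sl}_2$-triple. Let $\g=\bigoplus_i\g_i(S)$ be the grading by $h_S$, let $\Phi_i(S)$ be the set of roots of degree $i$, and let $P_S=L_S\ltimes U_S$ be the parabolic subgroup with Lie algebra $\g_{\geq0}(S)$. Put $\sigma_S=\prod_{\beta\in S}s_\beta$.\\[1ex]
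We denote by $\Ss$ the set of those $S$ for which $e_S\in\Ns$, that is, $\Phi_i(S)=\emptyset$ for $i>3$. Applying some of the reflections $s_\beta$ to a root $\gamma$, we find
\begin{equation}\label{three}
\sum_{\beta\in S}|\la\gamma,\beta^\vee\ra|\leq3\qquad(S\in\Ss,\ \gamma\in\Phi).
\end{equation}

\begin{theorem}\label{pan}\cite{Pa1,Pa2}
For $S\in\Ss$, the set $\Phi_3(S)$ consists of $2k$ long roots, any two of which differ by a root. The nilpotent orbits with $k>0$ are:
\begin{itemize}
\item those of Jordan type $(3,2^{2k},1^l)$ in $\so_m$;
\item $\widetilde A_1$ in $G_2$, $A_1+\widetilde A_1$ in $F_4$, $3A_1$ in $E_6$ and $E_8$, and $(3A_1)'$ in $E_7$, all with $k=1$;
\item $4A_1$ in $E_7$ and $E_8$, with $k=3$ and $k=4$, respectively.
\end{itemize}
In the exceptional types, $\Ns$ is the closure of the orbit with maximal $k$.
\end{theorem}

\begin{theorem}\label{ab}\cite{Pa3}
Every orbit of a Borel subgroup in an abelian ideal of its Lie algebra contains $e_S$ for a unique strongly orthogonal set $S$ of roots of the ideal.
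\end{theorem}

\subsection{Minimal parabolic subgroups}

We recall some facts from \cite{RS,Br1}. Let $X$ be a $G$-variety with finitely many $B$-orbits, let $Y$ be one of them, and let $\alpha$ be a simple root with minimal parabolic subgroup $P_\alpha$. The $B$-orbits in $P_\alpha Y$ correspond to the orbits on $P_\alpha/B={\bf P}^1$ of the stabilizer of a point. We denote the open one by $s_\alpha*Y$; its closure is $P_\alpha\overline Y$.\\[1ex]
We say that $\alpha$ {\it raises} $Y$ if $s_\alpha*Y\neq Y$. The dimension then grows by $1$, and one of three cases occurs:
\begin{itemize}
\item[$U$:] $P_\alpha Y$ has two orbits, and $P_\alpha\times^B\overline Y\to P_\alpha\overline Y$ is birational;
\item[$N$:] $P_\alpha Y$ has two orbits, and this map has degree $2$;
\item[$T$:] the map is birational, and $P_\alpha Y$ contains a third orbit of dimension $\dim Y$, the {\it partner} of $Y$.
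\end{itemize}
If $Y$ is not open in $GY$, then some simple root raises it.

\begin{lemma}\label{raise}
Suppose that $\alpha$ raises $Y'$. In types $U$ and $N$, we have $s_\alpha*Y'\leq s_\alpha*Y$ if and only if $Y'\leq Y$. In type $T$, we have $s_\alpha*Y'\leq s_\alpha*Y$ if and only if $\overline Y$ contains $Y'$ or its partner.
\end{lemma}

\begin{proof} Each condition says that $\overline Y$ meets $P_\alpha Y'$. \end{proof}

\begin{theorem}\label{brion}\cite[Theorem 2]{Br2}
If $X$ is a single $G$-orbit in which type $N$ does not occur, then all $B$-orbit closures in $X$ are normal.
\end{theorem}

\section{Classification of orbits}\label{class}

\subsection{Admissible pairs}

Let $S\in\Ss$ and $\gamma\in\Phi_3(S)$, and put $\gamma'=-\sigma_S\gamma\in\Phi_3(S)$. By (\ref{three}), all $\la\gamma,\beta^\vee\ra$ with $\beta\in S$ are non-negative. Pairing the identity $\gamma+\gamma'=\sum_\beta\la\gamma,\beta^\vee\ra\beta$ with $\gamma^\vee$ gives $\la\gamma',\gamma^\vee\ra=1$. Thus $\Phi_3(S)$ splits into $k$ pairs $\{\gamma,\gamma'\}$. Their differences $\gamma-\gamma'$ are roots orthogonal to $S$ and, by Theorem \ref{pan}, to each other.\\[1ex]
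We order $\Phi_3(S)$ by
$$\gamma_1\prec\gamma_2\quad\Longleftrightarrow\quad\gamma_2-\gamma_1>0\ \mbox{ and }\ \gamma_1'-\gamma_2'>0.$$
Note that $\gamma$ and $\gamma'$ are always comparable. Put
$$\Theta_S=\{\gamma\in\Phi_3(S)\mid\gamma-\beta\mbox{ is a positive root for some }\beta\in S\}.$$
We call $J\subset\Phi_3(S)$ {\it admissible} for $S$ if it is an upper set containing $\Theta_S$. Given such a $J$, let $A$ be the set of its minimal elements which do not lie in $\Theta_S$, and put
$$\Sigma=S\cup A,\qquad Y(S,J)=Be_\Sigma.$$
Since $A$ contains no pair $\{\gamma,\gamma'\}$, the set $\Sigma$ is linearly independent. Its elements have pairwise non-negative scalar products.

\begin{theorem}\label{classification}
The map $(S,J)\mapsto Y(S,J)$ is a bijection from the set of pairs with $S\in\Ss$ and $J$ admissible for $S$ onto the set of $B$-orbits in $\Ns$. The orbit $Y(S,J)$ meets the affine space $F_S=e_S+\g_3(S)$ in
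$$\{e_S+v\mid v\in\g_J,\ v_\gamma\neq0\mbox{ for all }\gamma\in A\}.$$
\end{theorem}

For $\mathfrak{sl}_n$, the set $J$ is always empty, and $S$ is an oriented link pattern.

\begin{proof}
Let $\Orb=Ge\subset\Ns$, with dominant characteristic $h$, grading $\bigoplus\g_i$ and parabolic subgroup $P=L\ltimes U$. Then $\Orb=G\times^P(Le+\g_3)$ maps onto
$$\Orb^\flat=G\times^PLe,$$
where $U$ acts trivially on $Le$. By the Bruhat decomposition, the $B$-orbits in $\Orb^\flat$ correspond to pairs consisting of an element of $Wh$ and a $(B\cap L)$-orbit in $Le$. Apply Theorem \ref{ab} to $\g_2\subset\g_{-2}\oplus\g_0\oplus\g_2$, and note that an element $e_S\in\g_2$ lies in $Le$ exactly when $h_S=h$. It follows that the $B$-orbits in $\Orb^\flat$ are indexed by the $S\in\Ss$ with $e_S\in\Orb$. The fibre over the base point of the orbit $S$ is $F_S$.\\[1ex]
It remains to find the orbits on $F_S$ of its stabilizer $H_S$ in $B$. This group is the product of $B\cap U_S$ and the centralizer of $e_S$ in $B\cap L_S$. From now on, degrees refer to $S$.\\[1ex]
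Let $\tau\in N_G(T)$ be the Weyl element of the $\mathfrak{sl}_2$-triple of $e_S$; it represents $\sigma_S$. Only $\mathfrak{sl}_2$-modules of dimensions $1$ and $3$ meet $\g_0$, so the centralizer of $e_S$ in $\g_0$ is $\g_0^\tau$ (compare \cite{Pa1,CFG}). Suppose that $tu\in B\cap L_S$ fixes $e_S$, with $t\in T$ and $u$ unipotent. Then $tu$ commutes with $\tau$. By uniqueness of the decomposition in $B\cap\tau B\tau^{-1}$, so does $u$; hence both $u$ and $t$ fix $e_S$. Thus $H_S=T_S\ltimes H_S^u$, where $T_S=\bigcap_{\beta\in S}\ker\beta$. The Lie algebra of $H_S^u$ is spanned by the $e_\xi$ with $\xi>0$ of positive degree and by the
$$x_\zeta=e_\zeta+\tau e_\zeta\qquad(\zeta\in\Phi_0(S),\ \zeta>0,\ \sigma_S\zeta>0).$$
For $\xi\in\Phi_1(S)$, at most one $\xi+\beta$ with $\beta\in S$ is a root, since two such roots would differ by a root. Hence the $e_\xi$ act on $F_S$ by the translations in $\g_{\Theta_S}$. An element $x_\zeta$ acts non-trivially only if $\zeta=\gamma_2-\gamma_1$ with $\gamma_1\prec\gamma_2$. It then sends $e_{\gamma_1}$ and $e_{\gamma_2'}$ to non-zero multiples of $e_{\gamma_2}$ and $e_{\gamma_1'}$, and it kills the other root vectors of $\g_3$. The space of translations is stable under the $x_\zeta$, so $\Theta_S$ is an upper set.\\[1ex]
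Let $J$ be admissible. The group $H_S^u$ preserves $e_\Sigma+\g_{J\setminus A}$, and the tangent space to its orbit through $e_\Sigma$ contains $\g_{\Theta_S}$. For $\gamma\in J\setminus(A\cup\Theta_S)$, choose $\delta\in A$ with $\delta\prec\gamma$. If $\gamma'\in A$, then $\gamma'\prec\gamma$, and we choose $\delta=\gamma'$. In either case, $[x_{\gamma-\delta},e_\Sigma]$ is a non-zero multiple of $e_\gamma$. The orbit is therefore open in $e_\Sigma+\g_{J\setminus A}$. It is also closed, as $H_S^u$ is unipotent.\\[1ex]
Since $T_S$ scales the coordinates indexed by $A$ independently, the set in the theorem is an $H_S$-orbit. These sets partition $F_S$: the point $e_S+v$ belongs to the one given by the smallest admissible set containing the support of $v$.
\end{proof}

We call the $B$-orbit in $\Orb^\flat$ indexed by $S$ the {\it base} of $Y(S,J)$. The dimension of $Y(S,J)$ exceeds that of its base by $|J|$.

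\subsection{The action of minimal parabolic subgroups}

A simple root $\alpha$ is a {\it complex ascent} of $S$ if $(\alpha,h_S)>0$, or if $(\alpha,h_S)=0$ and $\sigma_S\alpha$ is a positive root other than $\alpha$.

\begin{proposition}\label{action}
Let $Y=Y(S,J)$, let $\alpha$ be simple, and put $s=s_\alpha$.
\begin{enumerate}
\item If $\alpha$ is a complex ascent, it raises $Y$ to $Y(sS,sJ)$. The type is $T$ if there is a $\gamma\in J$ such that $s(J\setminus\{\gamma\})$ is admissible for $sS$, while $J\setminus\{\gamma\}$ is not admissible for $S$. The partner is then $Y(sS,s(J\setminus\{\gamma\}))$. Otherwise the type is $U$.
\item If $\alpha\perp S$ and $\beta\pm\alpha$ are roots for some $\beta\in S$, then $\alpha$ raises $Y$ to $Y(S^+,J)$ with type $N$, where $S^+=(S\setminus\{\beta\})\cup\{\beta+\alpha,\beta-\alpha\}$.
\item Let $\alpha$ be strongly orthogonal to $S$. If $\alpha=\gamma-\gamma'$ with $\gamma\in J$ and $\gamma'\notin J$, then $\alpha$ raises $Y$ to $Y(S,J\cup\{\gamma'\})$ with type $U$. Otherwise it does not raise $Y$.
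\item In all other cases, $Y$ is the open orbit or the partner in one of the $P_\alpha$-orbits described in 1 and 2.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $K$ be the stabilizer of $F_S$ in $P_\alpha$. If $(\alpha,h_S)>0$, then $U_\alpha\subset K\subset P_S\cap P_\alpha\subset B$. If $(\alpha,h_S)=0$, then ${\rm Lie}\,K$ contains $x_\alpha$. None of its elements involves $e_{-\alpha}$, as it would also involve $e_{-\sigma_S\alpha}$. In both cases, $K=H_S$, and $K$ is transitive on the complement of the base point in $P_\alpha/B$. So the $P_\alpha$-orbit in $\Orb^\flat$ consists of the bases $S$ and $sS$, and type $N$ is excluded.\\[1ex]
The $P_\alpha$-orbits above these bases correspond to the $H_S$-orbits in $F_S$, and $s^{-1}H_{sS}s\subset H_S$. Hence $Y(sS,sJ_1)\subset P_\alpha Y$ if and only if $J$ is the smallest set admissible for $S$ which contains $J_1$. The claim follows by comparing dimensions.\\[1ex]
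2. The roots $\alpha$ and $\beta$ are short. If $\beta_1\pm\alpha$ were roots for another $\beta_1\in S$, then $(\beta+\alpha,\beta_1-\alpha)<0$ would make $\beta+\beta_1$ a root. So the group $\SL_2(\alpha)$ fixes all summands of $e_\Sigma$ but $e_\beta$, and it acts on $\la e_{\beta-\alpha},e_\beta,e_{\beta+\alpha}\ra$ as on binary quadratic forms. We have $h_{S^+}=h_S$, and $\sigma_{S^+}=\sigma_Ss$ agrees with $\sigma_S$ on $\Phi_3(S)$. For $\gamma\in\Phi_3(S)$, either none of $\gamma-\beta$ and $\gamma-\beta\pm\alpha$ is a root, or all three are roots of the same sign. Thus $S$ and $S^+$ have the same poset and the same set $\Theta$. The claim now follows from the action on non-degenerate quadratic forms.\\[1ex]
3. The group $\SL_2(\alpha)$ fixes $e_S$. It acts trivially on $\g_3(S)$ unless $\alpha=\gamma-\gamma'$, in which case it moves only the plane $\la e_\gamma,e_{\gamma'}\ra$. Since $\alpha$ is simple, every element $\succ\gamma'$ is then $\succeq\gamma$. The claim follows from the action on this plane.\\[1ex]
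4. Either $\alpha$ is a complex ascent of $sS$, or $(\alpha,h_S)=0$ and $\sigma_S\alpha=-\alpha$. In the second case, (\ref{three}) gives $2\alpha=\beta_1-\beta_2$ with long roots $\beta_1,\beta_2\in S$. Then $S=S_0^+$, where $S_0$ is obtained from $S$ by replacing $\beta_1,\beta_2$ with $\beta_2+\alpha$.
\end{proof}

The only roots whose sign is changed by $s$ are $\pm\alpha$. So every $P_\alpha$-orbit of type $T$ has the form
\begin{equation}\label{typeT}
Y^+=Y(S,J),\qquad Y^{\rm up}=Y(S,J\setminus\{\gamma\}),\qquad Y^{\rm low}=Y(sS,sJ),
\end{equation}
with $\gamma\in A$, and one of the following holds:
\begin{itemize}
\item $\alpha=\beta-\gamma$ for some $\beta\in S$;
\item $k\geq2$, and $\alpha$ is a difference of two elements of $\Phi_3(S)$.
\end{itemize}
If $k=1$, the poset is a chain. Then $Y^+$ has $A=\{\gamma\}$, and both partners have $A=\emptyset$.

\section{Orbit closures}\label{close}

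Types $A$ and $C$ have no elements of height $3$ and are covered by \cite{BR,GMP}. For the other types, we test closure relations by the vanishing of suitable functions.

\subsection{A criterion for degenerations}

Let $X$ be an affine $G$-variety with finitely many $B$-orbits, and let $Z$ always denote the closure of one of them. The {\it rank} of $Z$ is the dimension of the space spanned by the weights of the $B$-eigenfunctions on $Z$. For example, $\overline{Be_\Sigma}$ has rank at most $|\Sigma|$.

\begin{lemma}\label{open}
Let $X$ be irreducible, and let $X'\subset X$ be a $G$-orbit closure of rank at most $r$. Let $f_1,\ldots,f_r$ be $B$-eigenfunctions on $X$ which have independent weights and are non-zero on $X'$. If they are all non-zero on $Z$, then $X'\subset Z$.
\end{lemma}

\begin{proof}
Put $f=f_1\cdots f_r$, and let $Y'$ be the open $B$-orbit of $X'$. Some non-zero eigenfunction $g$ on $X'$ vanishes on $X'\setminus Y'$. The weight of $f$ lies in the interior of the weight cone of $X'$, and eigenfunctions of equal weight are proportional. Hence $g$ divides a power of $f$ on $X'$, and $X'_f=Y'$.\\[1ex]
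Let $P$ be the stabilizer of the line ${\bf C}f$. The variety $G\times^PX_f$ is the non-vanishing locus of a section of an ample line bundle on $X\times G/P$, so it is affine. Its invariants are constant, so it has a unique closed $G$-orbit. Thus $Y'$ is the unique closed $P$-orbit in $X_f$. Now $PZ$ is closed and meets $X_f$, so it contains $Y'$. Since $Y'$ is $P$-stable, $Z$ meets $Y'$.
\end{proof}

Fix a family of regular functions on $X$, and let $\Pi(Z)$ be the set of its members which are non-zero on $Z$. We write $\Pi(Y)=\Pi(\overline Y)$. An orbit $Y'$ is {\it detected} if $\Pi(Y')\subset\Pi(Z)$ implies $Y'\subset Z$; the converse implication always holds. The family is {\it monotone} if $\Pi(Z_1)\subset\Pi(Z_2)$ implies $\Pi(P_\alpha Z_1)\subset\Pi(P_\alpha Z_2)$ for all simple $\alpha$.

\begin{lemma}\label{induct}
Suppose that the family is monotone and that $\alpha$ raises $Y'$ to a detected orbit $Y^+$. In type $T$, with partner $Y''$, suppose further that for all $Z$
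\begin{equation}\label{join}
\Pi(Y')\cup\Pi(Y'')\subset\Pi(Z)\quad\Longrightarrow\quad\Pi(Y^+)\subset\Pi(Z).
\end{equation}
Then $Y'$ is detected.
\end{lemma}

\begin{proof}
If $\Pi(Y')\subset\Pi(Z)$, then $Y^+\subset P_\alpha Z$ by monotonicity. By Lemma \ref{raise}, $Z$ contains $Y'$ or $Y''$. In the second case, (\ref{join}) shows that $Z$ contains $Y^+$, and hence $Y'$.
\end{proof}

Our functions come from equivariant maps $\pi:X\to V(\lambda)$ to simple modules. For $\mu\in W\lambda$, let $p_\mu(x)$ be the coordinate of $\pi(x)$ of weight $\mu$; we identify $p_\mu$ with $\mu$. This function is $U_\eta$-invariant if $(\mu,\eta)\leq0$. In particular, it is a $B$-eigenfunction if $\mu$ is antidominant. The {\it Bruhat order} on $W\lambda$ is generated by the relations $s_\eta\mu\preccurlyeq\mu$ for $\eta>0$ with $(\mu,\eta)<0$.

\begin{lemma}\label{extremal}
For the family of all $p_\mu$, the following hold.
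\begin{enumerate}
\item $\Pi(Z)$ is a lower set for the Bruhat order.
\item $\Pi(P_\alpha Z)=\Pi(Z)\cup s_\alpha\Pi(Z)$. In particular, the family is monotone.
\item If all weights occurring in $\pi(y)$ lie in $W\lambda$, they generate the lower set $\Pi(By)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, the top coefficient of the polynomial $t\mapsto p_{s_\eta\mu}(\exp(te_\eta)x)$ is a non-zero multiple of $p_\mu(x)$. For 2, the set $\Pi(P_\alpha Z)$ is $s_\alpha$-stable, and $U_\alpha s_\alpha Z$ is dense in $P_\alpha Z$. So if $(\mu,\alpha)\leq0$, then $\mu\in\Pi(P_\alpha Z)$ is equivalent to $s_\alpha\mu\in\Pi(Z)$. In 3, the span of $\pi(By)$ is a sum of Demazure modules, and the extremal weights of the module generated by a vector of weight $\mu$ are the $\nu\preccurlyeq\mu$ \cite{BGG}.
\end{proof}

\subsection{Orthogonal Lie algebras}

Let $\g=\so_m$ with $m\geq7$, and put $n=\lfloor m/2\rfloor$ and $n'=\lceil m/2\rceil$. We use signed indices, with $\eps_{-i}=-\eps_i$. A set $I$ without opposite indices is identified with the weight $\eps_I=\sum_{i\in I}\eps_i$. Sets of odd size are compared in the Bruhat order of $\g$, and sets of even size in that of type $D_{n'}$.\\[1ex]
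A set $S\in\Ss$ consists of {\it arcs} $\eps_c+\eps_d$ and at most one {\it special part}. The latter is $\{\eps_a+\eps_b,\eps_a-\eps_b\}$ or, for odd $m$, $\{\eps_a\}$. All indices involved have distinct absolute values. If there is a special part, $\Phi_3(S)$ consists of the roots $\eps_a+\eps_c$, where $c$ is an end of an arc. For $Y=Y(S,J)$, we then put
$$C=\{c\mid\eps_a+\eps_c\in A\}\cup\{b,-b\}\quad\mbox{or}\quad C=\{c\mid\eps_a+\eps_c\in A\}\cup\{n+1\},$$
according to the form of the special part. Let $N$ run through the unions of arcs $\{c,d\}$ of $S$, including the empty union, and define
$$\Ev(Y)=\{N\}\cup\{N\cup\{a,c\}\mid c\in C\setminus N\},\qquad\Od(Y)=\{N\cup\{a\}\}.$$
If there is no special part, $\Ev(Y)$ consists of the sets $N$, and $\Od(Y)$ is empty.

\begin{theorem}\label{orth}
We have $Y'\leq Y$ if and only if every member of $\Ev(Y')\cup\Od(Y')$ lies below a member of $\Ev(Y)\cup\Od(Y)$. For odd $m$, one is allowed to first replace $n+1$ by $-(n+1)$, simultaneously in all members of $\Ev(Y')$.
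\end{theorem}

\begin{proof}
Let $G={\rm SO}(V)$, where $V$ has a standard basis $v_{\pm1},\ldots,v_{\pm n}$, together with $v_0$ for odd $m$. Form the orthogonal sum $\widetilde V=V\oplus{\bf C}w$ with $(w,w)=-1$. For odd $m$, let $v_{\pm(n+1)}=(v_0\pm w)/\sqrt2$, where $(v_0,v_0)=1$.\\[1ex]
Let $X\subset\so(\widetilde V)=\Lambda^2\widetilde V$ be the variety of elements of square zero. An element $y=x+z\wedge w$ lies in $X$ if and only if $xz=0$, $(z,z)=0$ and $x^2=-z\otimes z$. So $y\mapsto x$ is a finite map onto $\Ns$, with fibres $\{x\pm z\wedge w\}$. Over $F_S$, the vector $z$ is a constant multiple of $v_a$, up to sign. Having fixed a $B$-orbit $\widetilde Y$ over $Y$, we have $Y'\leq Y$ if and only if some orbit over $Y'$ lies in the closure of $\widetilde Y$.\\[1ex]
We use the following functions $p_I$ on $X$. For $|I|=2j$, take the coefficient of $v_I$ in the exterior power $y^{\wedge j}$. For $|I|=2j+1$, with indices of absolute value at most $n$, take its coefficient in $z\wedge x^{\wedge j}$. We will compute the sets $\Pi$ and show that all orbits in $X$ are detected.\\[1ex]
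{\it Step 1: a quadratic relation.} Let $m$ be odd, and let $N$ be a set of odd size not containing $\pm(n+1)$. The contraction of a power of $y$ with the coordinates in $N$ lies in the image of $y$, so it is isotropic. Its coordinates in $N$ vanish. With suitable signs, we obtain
$$\sum_{j>0,\ \pm j\notin N}\pm\, p_{N\cup\{j\}}\,p_{N\cup\{-j\}}=0.$$
Since $Z$ is irreducible, this yields:
\begin{itemize}
\item[$(*)$] If both sets $N\cup\{\pm(n+1)\}$ lie in $\Pi(Z)$, then so does $N\cup\{-j\}$ for some $j$ with $1\leq j\leq n$.
\end{itemize}
{\it Step 2: $\Pi(Z)$ is a lower set, and the family is monotone.} By Lemma \ref{extremal}, we only need to consider odd $m$ and sets of even size. The proof of that lemma applies to the long roots of $\g$.\\[1ex]
The group $U_{\eps_i}$ is embedded diagonally in the product of the root groups of $\eps_i\pm\eps_{n+1}$. The top coefficient argument therefore applies to these two roots as well, except for the relations $N\cup\{i\}\preccurlyeq N\cup\{\pm(n+1)\}$. Suppose that $p_{N\cup\{i\}}$ vanishes on $Z$. Translating by $U_{\eps_i}$, we see that $p_{N\cup\{-i\}}$ vanishes on $Z$, and that the two functions $p_{N\cup\{\pm(n+1)\}}$ agree on $Z$ up to sign. If the latter were non-zero, $(*)$ would give $N\cup\{-j\}\in\Pi(Z)$ with $j\neq i$. The long root $\eps_i+\eps_j$ would then give $N\cup\{i\}\in\Pi(Z)$, a contradiction. So $\Pi(Z)$ is a lower set.\\[1ex]
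For monotonicity, let $\alpha=\eps_n$. A representative of $s_\alpha$ exchanges $n$ with $-n$, and $n+1$ with $-(n+1)$. The proof of Lemma \ref{extremal} applies to all $I$ except $I=N\cup\{\pm(n+1)\}$ with $\pm n\notin N$. Such an $I$ lies between $N\cup\{n\}$ and $N\cup\{-n\}$. Hence it belongs to $\Pi(P_\alpha Z)$ exactly when $N\cup\{n\}\in\Pi(Z)$.\\[1ex]
{\it Step 3: computation of $\Pi$.} Let $y$ lie over $e_\Sigma$. Expanding the exterior powers, we find non-zero coefficients at the members of $\Ev(Y)\cup\Od(Y)$, where the sign of $n+1$ records the choice of $y$. The only other sets which occur are the $N\cup\{a,\pm(n+1)\}$, when $m$ is odd and $S$ contains $\eps_a\pm\eps_b$. These lie below $N\cup\{a,-|b|\}$.\\[1ex]
By Step 2 and Lemma \ref{extremal}, $\Pi(By)$ is the lower set generated by $\Ev(Y)\cup\Od(Y)$. For odd $m$ and even sets, we apply the lemma to ${\rm SO}(\widetilde V)$, whose standard Borel subgroup contains $B$.\\[1ex]
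{\it Step 4: open orbits.} Let $Y'$ be open in a $G$-orbit closure $X'\subset X$, and let its set $S$ have $k$ arcs. If $z=0$, then $X'$ has rank at most $k$, and $\Pi(X')$ contains sets of sizes $2,4,\ldots,2k$. If $z\neq0$, the rank is at most $|\Sigma|\leq r=\min(2k+2,n)$. In this case, $\Pi(X')$ contains subsets of $\{\pm1,\ldots,\pm n\}$ of all sizes $1,\ldots,r$. The antidominant conjugates of these sets give eigenfunctions with independent weights.\\[1ex]
The variety $X$ is irreducible unless $4$ divides $m+1$. In that case it has two components, which share all elements of non-maximal rank and are distinguished by the $p_I$ with $|I|=n+1$. So if $\Pi(Y')\subset\Pi(Z)$, some component contains both $X'$ and $Z$. Lemma \ref{open} shows that $Y'$ is detected.\\[1ex]
{\it Step 5: the remaining orbits.} By Lemma \ref{induct} and descending induction on the dimension, it suffices to check (\ref{join}) for the $P_\alpha$-orbits of type $T$ in $X$. Their images in $\Ns$ have type $N$ or $T$. Assume that $\Pi(Z)$ contains the sets $\Pi$ of both partners.\\[1ex]
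If the image has type $N$, then $\alpha=\eps_n$, and the partners are the two lifts of an orbit with special part $\{\eps_a\}$. The only new generators for the open orbit are the sets $N\cup\{a,\pm n\}$. They belong to $\Pi(Z)$ by $(*)$ and Step 2.\\[1ex]
Now let the image be as in (\ref{typeT}), with $\gamma=\eps_a+\eps_c$, and keep that notation for the lifts. The closure of $Y^+$ contains a lift $F$ of $e_S+\g_J$. The closure of $Y^{\rm up}$ contains the part of $F$ over $e_S+\g_{J\setminus\{\gamma\}}$, and that of $Y^{\rm low}$ contains $s_\alpha F$. Hence all generators of $\Pi(Y^+)$ lie in $\Pi(Y^{\rm up})$, except possibly those of the form $I=N\cup\{a,c\}$. For these, $s_\alpha I\in\Pi(Y^{\rm low})$.\\[1ex]
If $\alpha$ is long, it is $\eps_d-\eps_a$ with $\{c,d\}$ an arc, or $\pm\eps_b-\eps_c$, or $\eps_p-\eps_q$ with $p,q$ ends of arcs. In each case, $\la\eps_I,\alpha^\vee\ra\geq-1$. If this number is non-negative, then $I\preccurlyeq s_\alpha I$, and we are done. If it is $-1$, choose $y\in Y^+$ with $p_I(y)\neq0$. The function $g\mapsto p_I(gy)$ on $\SL_2(\alpha)$ is a non-zero section of a line bundle of degree $1$ on ${\bf P}^1$. It cannot vanish at both points corresponding to the partners, so $I\in\Pi(Z)$.\\[1ex]
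If $\alpha$ is short, then $\eps_a\in S$ and $c=-n$. One partner provides the set $N\cup\{a,n+1\}$, and the other provides its image $N\cup\{a,-(n+1)\}$ under $s_\alpha$. Again $I\in\Pi(Z)$ by $(*)$ and Step 2.
\end{proof}

\example In $\so_8$, let $S=\{\eps_2\pm\eps_4,\eps_1-\eps_3\}$, $\alpha=\eps_1-\eps_2$ and $R=s_\alpha S$. The set $\{2,-3\}\in\Ev(Be_R)$ lies below none of $\{2,\pm4\}$ and $\{1,-3\}$, so $Be_R\not\leq Be_S$. In fact, the two orbits are partners. On the other hand, consider the affine involutions $\widehat\sigma_R=\prod_{\beta\in R}s_{\beta-\delta}$ of \cite{GMP}, where $\delta$ is the minimal positive imaginary root. We have $\widehat\sigma_R(\alpha)=\sigma_R\alpha+\delta>0$, and therefore $\widehat\sigma_R<s_\alpha\widehat\sigma_Rs_\alpha=\widehat\sigma_S$. Thus their criterion does not extend to height $3$.\\[1ex]
\example In $\so_7$, let $R=\{\eps_2,\eps_1+\eps_3\}$ and $S=\{\eps_2,\eps_1-\eps_3\}$. The member $\{2,4\}$ of $\Ev(Be_R)$ lies below a member of $\Ev(Be_S)$ only if the sign of $4$ is kept. The member $\{1,2,3,4\}$ does so only if the sign is changed. Hence $Be_R\not\leq Be_S$.

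\subsection{Covariants in the exceptional types}

We use equivariant maps $\pi:\g\to V(\lambda)$, homogeneous of degree $d$, for the following weights $\lambda$.
$$\begin{array}{c|cccc}
d&1&2&3&4\\ \hline
G_2&\omega_2\\
F_4&\omega_1&2\omega_4&\omega_2&2\omega_3\\
E_6&\omega_2&\omega_1+\omega_6&\omega_4&\omega_3+\omega_5\\
E_7&\omega_1&\omega_6&\omega_3\mbox{ and }2\omega_7&\omega_4\\
E_8&\omega_8&\omega_1&\omega_7&\omega_6
\end{array}$$
The four columns have square lengths $2,4,6,12$. The maps are constructed as follows.\\[1ex]
If $e_S$ has height $2$, then $\g_2(S)$ is a simple Jordan algebra of rank $d\leq3$, and $e_S$ is invertible in it. Compose the determinant with the projection $\g\to\g_2(S)$. The result is a semiinvariant of the parabolic subgroup opposite to $P_S$. So it is the coordinate $p_{h_S}$ of a covariant of degree $d$, and $p_{h_S}(e_S)\neq0$. This gives the first two columns and $2\omega_7$.\\[1ex]
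Next, $(\ad x)^3$ is skew for the Killing form and defines $c(x)\in\Lambda^2\g$. Let $\Phi_3(S)=\{\gamma,\gamma'\}$ in type $F_4$ or $E$. Then $c(e_S)$ is a non-zero multiple of $e_\gamma\wedge e_{\gamma'}$, of weight $h_S$. For every long $\beta\in S$, the element $e_S\wedge c(e_S)$ involves $e_\beta\wedge e_\gamma\wedge e_{\gamma'}$, of weight $h_S+\beta$. Since $\g_2(S)$ is a simple $L_S$-module, both wedges are highest weight vectors for a suitable Borel subgroup of $P_S$. Projecting $c(x)$ and $x\wedge c(x)$ to the submodules they generate gives the remaining covariants.\\[1ex]
In this last situation, the dominant conjugate of $h_S$ is the first entry of the third column. One checks from the table that
\begin{equation}\label{top}
(\mu,h_S)\leq2d\quad\mbox{for all weights $\mu$ of $V(\lambda)$, if $d\geq2$ and $k=1$.}
\end{equation}
It follows that the covariants of degree $d\geq2$ are constant on $F_S$.\\[1ex]
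From now on, $\Pi$ refers to all the $p_\mu$ with $\mu\in W\lambda$ and $\lambda$ in the table. We call such a $\mu$ a {\it monomial} of $Y=Be_\Sigma$ if it is a sum of $d$ elements of $\Sigma$, repetitions being allowed. The next result computes $\Pi(Y)$ from roots alone.

\begin{proposition}\label{compute}
Let $Y=Y(S,J)$.
\begin{enumerate}
\item An antidominant $\mu$ lies in $\Pi(Y)$ if and only if it is a monomial of $Y$.
\item If $\alpha$ is simple and $(\mu,\alpha)>0$, then $\mu\in\Pi(Y)$ if and only if $s_\alpha\mu\in\Pi(s_\alpha*Y)$.
\item In type $E$, if $Y$ does not lie in $4A_1$, then $\Pi(Y)$ is the lower set generated by the monomials of $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that $p_\mu(e_\Sigma)\neq0$ if and only if $\mu$ is a monomial. The condition is clearly necessary. Conversely, let $\mu$ be a monomial, and let $\Sigma_0$ be the set of its summands. By linear independence of $\Sigma$, we have $p_\mu(e_\Sigma)=p_\mu(e_{\Sigma_0})$.\\[1ex]
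Suppose first that $\Sigma_0$ is orthogonal, and hence strongly orthogonal. Comparing lengths gives $\mu=h_{\Sigma_0}$ for $d\leq3$, and $\mu=h_{\Sigma_0}+\beta$ with $\beta\in\Sigma_0$ long for $d=4$. In the latter case $e_{\Sigma_0}$ has height $3$, since the orbit $(3A_1)''$ of $E_7$ would give the weight $\omega_1+2\omega_7$. So $p_\mu(e_{\Sigma_0})\neq0$ by construction. By (\ref{top}), this covers $F_4$.\\[1ex]
In type $E$, the scalar products between the $d$ summands are non-negative. They add up to $0$ for $d\leq3$, and to $2$ for $d=4$. The only case left is that of four distinct roots with exactly two non-orthogonal pairs. Each of these pairs meets $A$, and no two elements of $A$ are orthogonal, so the pairs are not disjoint. Thus $\Sigma_0=\{\xi_0,\xi_1,\xi_2,\xi_3\}$ with $(\xi_0,\xi_1)=(\xi_0,\xi_2)=1$.\\[1ex]
Put $\eta_i=\xi_i-\xi_0$ for $i=1,2$, and $\xi=\xi_1+\xi_2-\xi_0$. Then $(\mu,\eta_i)=-1$, so $p_\mu$ is invariant under $U_{\eta_1}U_{\eta_2}$. This group moves $e_{\Sigma_0}$ to $e_{\xi_0}+te_\xi+e_{\xi_3}$ with $t\neq0$. Since $\mu=2\xi_0+\xi+\xi_3$, we are back in the orthogonal case. The claim is proved.\\[1ex]
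Part 1 follows, because $p_\mu$ is then an eigenfunction. Part 2 follows from Lemma \ref{extremal}. In part 3, $\Sigma$ consists of at most three orthogonal roots and possibly one further root, which is orthogonal to none of the three. So every sum of $d$ elements of $\Sigma$ is at least as long as $\lambda$. Hence all weights occurring in $\pi(e_\Sigma)$ lie in $W\lambda$, and Lemma \ref{extremal} applies.
\end{proof}

\begin{lemma}\label{detect}
Let $\Orb\subset\Ns$ be a nilpotent orbit other than $4A_1$ and the orbit $\widetilde A_1$ of $G_2$. A $B$-orbit in $\Orb$ is detected if it has height at most $2$, if $A\neq\emptyset$, or if a long root raises it with type $T$.
\end{lemma}

\begin{proof}
In height $2$, the rank of $\overline\Orb$ is at most the rank $d$ of the Jordan algebra, and covariants of degrees $1,\ldots,d$ are non-zero on $\Orb$. For $k=1$, the rank is at most $|\Sigma|\leq4$, and covariants of all four degrees are non-zero on $\Orb$. Their weights are independent, so the open $B$-orbit is detected by Lemma \ref{open}.\\[1ex]
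Orbits of height $2$ are raised only with types $U$ and $N$. So are the orbits with $A\neq\emptyset$, and this property is preserved by raising. All of these are therefore detected by Lemma \ref{induct}.\\[1ex]
Finally, consider (\ref{typeT}) with $\alpha=\beta-\gamma$ long. The orbit $Y^+=B(e_S+e_\gamma)$ is detected, and $Y^{\rm up}=Be_S$. By (\ref{top}), these two orbits have the same image under the covariants of degree $d\geq2$. In degree $1$, the span of $Y^+$ is generated as a $B$-module by $e_S$ and $e_\gamma$. Since $\gamma=s_\alpha\beta\in s_\alpha S$, the vector $e_\gamma$ lies in the closure of $Y^{\rm low}$. Thus $\Pi(Y^+)=\Pi(Y^{\rm up})\cup\Pi(Y^{\rm low})$, and Lemma \ref{induct} applies.
\end{proof}

\subsection{Degenerations in the exceptional types}

\begin{theorem}\label{typeE}
Let $\g$ be of type $E$, and let $Y'=Y(R,I)$ and $Y=Y(S,J)$.
\begin{enumerate}
\item If $Y'$ does not lie in $4A_1$, then $Y'\leq Y$ if and only if $\Pi(Y')\subset\Pi(Y)$. If neither orbit lies in $4A_1$, this says that every monomial of $Y'$ lies below a monomial of $Y$.
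\item Let $Y'$ lie in $4A_1$. If $R$ has no complex ascent, then $Y'\leq Y$ if and only if $S=R$ and $I\subset J$. Otherwise, let $\alpha$ be a complex ascent of $R$, and put $Y^+=s_\alpha*Y'$. In type $U$, we have $Y'\leq Y$ if and only if $Y^+\leq s_\alpha*Y$. In type $T$, with partner $Y''$, we have $Y'\leq Y$ if and only if
$$Y^+\leq Y,\qquad\mbox{or}\qquad Y^+\leq s_\alpha*Y\ \mbox{ and }\ Y''\not\leq Y.$$
\end{enumerate}
\end{theorem}

The recursion in part 2 terminates, because the base of $Y^+$ and $Y''$ has larger dimension than that of $Y'$.

\begin{proof}
All roots are long, so part 1 follows from Lemma \ref{detect} and Proposition \ref{compute}.\\[1ex]
In part 2, we may assume that $Y$ lies in $\Orb=4A_1$, which is open in $\Ns$. Type $N$ does not occur. If $R$ has no complex ascent, its base is therefore open in $\Orb^\flat$, and Theorem \ref{classification} gives the claim.\\[1ex]
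In view of Lemma \ref{raise}, it remains to show that $Y',Y''\leq Y$ implies $Y^+\leq Y$. Let $Z=\overline Y\cap\Orb$. The claim is clear if $Z$ is $P_\alpha$-stable. Otherwise, $P_\alpha\times^BZ\to P_\alpha Z$ is proper and birational, and its target is normal by Theorem \ref{brion}. So its fibres are connected. The fibre over a point of $Y^+$ is a closed subset of ${\bf P}^1$ containing the two points given by $Y'$ and $Y''$. It is thus all of ${\bf P}^1$, which means that $Y^+\subset Z$.
\end{proof}

In types $F_4$ and $G_2$, Lemma \ref{raise} reduces the comparison of $Y'$ and $Y$ to the case where no simple root raises $Y'$ with type $U$ or $N$. We call such an orbit $Y'$ {\it terminal}.\\[1ex]
In $F_4$, the long roots and the roots $\pm\eps_i$ generate a subalgebra $\so_9$. In $G_2$, with $\alpha_1$ short, number the short roots as
$$\beta_1=2\alpha_1+\alpha_2,\quad\beta_2=\alpha_1+\alpha_2,\quad\beta_3=\alpha_1,\quad\beta_{7-i}=-\beta_i.$$
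The orbits of height $3$ are the $Y_{i,j}=Y(\{\beta_i\},J)$ with $j=|J|$, of dimension $i+j$. Here $j=2$ for $i=1$, $j\in\{1,2\}$ for $2\leq i\leq5$, and $j\in\{0,1,2\}$ for $i=6$.

\begin{theorem}\label{typeFG}
Let $\g$ be of type $F_4$ or $G_2$, let $Y'=Y(R,I)$ be terminal, and let $Y=Y(S,J)$. Then $Y'\leq Y$ if and only if $\Pi(Y')\subset\Pi(Y)$, apart from the following cases.
\begin{enumerate}
\item In $F_4$, suppose that $-\eps_1\in R$. Then $Y'\leq Y$ if and only if $-2\eps_1$ is a monomial of $Y$ and the orbits with parameters $(R,I)$ and $(S,J)$ in $\so_9$ satisfy the criterion of Theorem \ref{orth}.
\item In $G_2$, the terminal orbits of height $3$ are the open orbit $Y_{6,2}$ and the following three:
\begin{itemize}
\item $Y_{6,0}$, which lies strictly below $Y_{6,1}$ and $Y_{6,2}$ only;
\item $Y_{5,1}$, which lies strictly below $Y_{5,2}$, $Y_{6,1}$ and $Y_{6,2}$ only;
\item $Y_{1,2}$, which lies below all orbits of height $3$ except $Y_{2,1}$ and $Y_{3,1}$.
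\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\g$ be of type $F_4$. We first show that $-\eps_1\in R$ if $Y'$ is not covered by Lemma \ref{detect}. In that case, $Y'$ is not open in its $G$-orbit, and every root raising it is short and of type $T$. By (\ref{typeT}), $R$ contains a short root, so $R=\{\beta_0,\beta\}$ with $\beta_0$ short and $\beta$ long.\\[1ex]
The open base belongs to a set of three roots, because $\overline\Orb$ has rank $4$. Hence $R$ has a complex ascent $\alpha$. Let $\gamma$ be the least element of $I=\Theta_R$. A complex ascent of type $T$ must be the only positive root among $\gamma-\beta_0$ and $\gamma-\beta$. So $\alpha=\gamma-\beta_0$ is the only complex ascent, and $\beta-\gamma>0$. Note that $\alpha\perp\beta_0$.\\[1ex]
If $\beta_0\neq-\eps_1$, there is a simple root $\delta$ with $(\delta,\beta_0)>0$. Since $\delta\neq\alpha$, we have $(\delta,h_R)\leq0$. This forces $\la\delta,\beta^\vee\ra=-1$ and $\la\delta,\beta_0^\vee\ra=1$. Then $(\delta,h_R)=0$ and
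$$\sigma_R\delta=\delta-\beta_0+\beta=\delta+\alpha+(\beta-\gamma)>0.$$
So $\delta$ is a second complex ascent, a contradiction.\\[1ex]
Now let $-\eps_1\in R$, and grade $\g$ by the coroot of $\eps_1$. Then $\so_9=\g_{-2}\oplus\g_0\oplus\g_2$, and $p_{-2\eps_1}$ is the quadratic form on $\g_{-2}$. It does not vanish on $Y'$, so $Y'\leq Y$ requires $-2\eps_1$ to be a monomial of $Y$. Assume this. Then $S$ contains $-\eps_1$ or a pair $-\eps_1\pm\eps_j$, and its other roots are long. So both normal forms lie in $\so_9$, where they have the same parameters.\\[1ex]
Let $\Omega\subset\g$ be the open set where $p_{-2\eps_1}\neq0$. For $x\in\Omega$, the map $\ad x_{-2}:\g_1\to\g_{-1}$ is bijective. Therefore
$$\Omega\cong B\times^{B_0}\{x\in\Omega\mid x_{-1}=0\},$$
where $B_0\subset B$ is the Borel subgroup with Lie algebra in $\so_9$. The set $\Omega\cap\so_9$ is closed in the fibre. Hence the closure relations between its points are the same for $B$ and for $B_0$. This proves part 1.\\[1ex]
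In $G_2$, the orbits of height at most $2$ are covered by Lemma \ref{detect}. By Proposition \ref{action}, the raisings in height $3$ are as follows.
\begin{itemize}
\item Type $T$, by $\alpha_1$: from $Y_{1,2}$ and $Y_{2,1}$ to $Y_{2,2}$, and from $Y_{5,1}$ and $Y_{6,0}$ to $Y_{6,1}$.
\item Type $U$, by $\alpha_1$: from $Y_{3,j}$ to $Y_{4,j}$, and from $Y_{5,2}$ to $Y_{6,2}$.
\item Type $U$, by $\alpha_2$: from $Y_{2,j}$ to $Y_{3,j}$, from $Y_{4,j}$ to $Y_{5,j}$, and from $Y_{6,1}$ to $Y_{6,2}$.
\end{itemize}
This gives the terminal orbits. The claims on $Y_{6,0}$ and $Y_{5,1}$ follow by comparing bases and dimensions.\\[1ex]
The orbit $Y_{1,2}$ is $P_{\alpha_2}$-stable and does not lie below its partner $Y_{2,1}$. Hence it does not lie below $Y_{3,1}=s_{\alpha_2}*Y_{2,1}$ either. It lies below $Y_{2,2}$, and below $Y_{4,1}$, whose closure contains $P_{\alpha_1}Y_{2,1}$. It therefore lies below all orbits obtained from these two by raising. The only orbit left is $Y_{6,0}$. Lemma \ref{raise}, applied with $\alpha_1$ and then with $\alpha_2$, shows that $Y_{3,2}\leq Y_{6,0}$ is equivalent to $Y_{5,2}\leq Y_{6,2}$, which holds. Thus $Y_{1,2}\leq Y_{6,0}$.
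\end{proof}

\end{document}
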